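\documentclass{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bv}{\bar v}
\newcommand{\bu}{\bar u}
\newcommand{\sv}{\mathsf v}
\newcommand{\su}{\mathsf u}
\newcommand{\sfp}{\mathsf p}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}

\title{A short proof of local and global well-posedness\\ for the one-dimensional free-congested equations}
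\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a one-dimensional viscous fluid which is pressureless below a maximal density and incompressible at that density. Dalibard and Perrin proved that this free boundary problem is locally well-posed for perturbations of the free part of a travelling wave, and that small perturbations give global solutions which converge to the wave.

We give a short proof of both results, under weaker assumptions. If $s$ is the speed of the wave, the combination $u+sv$ of the velocity and the specific volume solves a heat equation in divergence form with a Dirichlet condition. The density and the interface are recovered from it through ordinary differential equations. A single linear energy estimate then yields both local existence and bounds that are uniform in time. Uniqueness follows from a monotonicity argument.
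\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for the free-congested Navier--Stokes system in Lagrangian mass coordinates,
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\p_t \sv-\p_x\su=0,\\
&\p_t\su+\p_x\sfp-\mu\,\p_x\Big(\frac{\p_x\su}{\sv}\Big)=0,\\
&\sv\ge 1,\qquad \sfp\ge0,\qquad(\sv-1)\,\sfp=0,\\
&(\sv,\su)_{|t=0}=(v^0,u^0).
\end{aligned}
\right.
\end{equation}
Here $\sv$ is the specific volume, $\su$ is the velocity and $\mu>0$ is the viscosity. The pressure $\sfp$ acts only in the congested zone $\{\sv=1\}$. The end states are $(1,u_-)$ at $-\infty$ and $(v_+,u_+)$ at $+\infty$, where
\[
v_+>1,\qquad u_->u_+ .
\]
Thus a congested block runs into a slower free fluid and gradually absorbs it.

\medskip
Global weak solutions of models of this type were obtained by Lions and Masmoudi \cite{LM} through penalization, and in \cite{BPZ,PZ} as limits of flows with a singular pressure. Dalibard and Perrin identified the travelling waves of \eqref{eq:NS} in \cite{DP1}, where they also proved the stability of the corresponding waves with a singular pressure. Del\'eage and Mehmood \cite{DM} treated the case of a singular viscosity.

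The results we are concerned with are those of Dalibard and Perrin \cite{DP}, partly announced in \cite{DP2}: local well-posedness of \eqref{eq:NS} for large perturbations of the wave in its free zone, and global well-posedness with asymptotic stability for small ones. To our knowledge, theirs is the only proof so far. For a prescribed interface, it solves a nonlinear parabolic equation for the specific volume, using truncation, barriers, an $L^1$ bound and an integrated variable. It then solves a second parabolic equation for the velocity, and performs a fixed point on the interface. The global result requires a further hierarchy of energy and trace estimates for an auxiliary unknown $g_1$, built from the linearized operator.

\medskip
We observe that the nonlinear system has an exact structure which makes these steps unnecessary. The quantity $\su+s\sv$, where $s$ is the speed of the wave, is constant on the wave. It takes the same constant value on the interface of every solution, and it solves a heat equation whose source is a translate of a given function. We take it as the main unknown, and we never linearize around the wave.

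Several ingredients are borrowed. The effective velocity is classical, see \cite{She,VY}. From \cite{DP} we take the moving frame, the formula for the effective velocity in that frame, the use of the weight $\sqrt x$ to integrate it in time, and the gain of a factor $T^{1/4}$ in trace estimates. Our unknown is also related to $g_1$, see Remark~\ref{rmk:g1}. Contracting in a low norm on a ball of a high norm is a standard device \cite{Maj}. The uniqueness proof uses the $H^{-1}$ monotonicity of nonlinear diffusions \cite{Br1}, applied to a time-integrated pressure which plays the role of the potential in \cite{CNPZ}. No result of \cite{DP} is used. Beyond elementary analysis, we need only Hopf's lemma and the solvability of $z'+Az=F$ for a nonnegative self-adjoint operator $A$. Both are stated where they are used.

\section{Main results and strategy}\label{sec:results}

Let $s:=(u_--u_+)/(v_+-1)$, so that $u_-+s=u_++sv_+$. The travelling wave of \cite{DP1} has speed $s$. For $x<0$ its profile is $(\bv,\bu)=(1,u_-)$, with pressure $p_-:=s^2(v_+-1)$. For $x>0$ the pressure vanishes and
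\[
\bv(x)=\frac{v_+}{1+(v_+-1)e^{-sv_+x/\mu}},\qquad \bu=u_-+s-s\bv=u_++\mu\,\p_x\ln\bv .
\]
From now on, the subscripts $t$ and $x$ denote derivatives, and $H^k$ stands for $H^k(\R_+)$. The initial data are subject to three conditions.
\begin{enumerate}[({A}1)]
\item \emph{Regularity:} $(v^0,u^0)=(1,u_-)$ for $x<0$, and $v^0-\bv,\ u^0-\bu\in H^3$.
\item \emph{Non-degeneracy:} $v^0>1$ for $x>0$, $v^0_x(0^+)>0$, and $s_0:=-u^0_x(0^+)/v^0_x(0^+)>0$.
\item \emph{Compatibility:} $(v^0,u^0)(0^+)=(1,u_-)$ and $\big[s_0u^0_x+\mu(u^0_x/v^0)_x\big](0^+)=0$.
\end{enumerate}
On $\R_+$ we define the initial effective velocity and its deviation from $u_+$ by
\[
w^0:=u^0-\mu\,\p_x\ln v^0,\qquad \om^0:=w^0-u_+=u^0-\bu-\mu\,\p_x\ln(v^0/\bv)\in H^2 .
\]

As in \cite{DP}, we look for solutions with a single interface $x=y(t)$, across which $\sv$ and $\su$ are continuous:
\begin{equation}\label{eq:form}
(\sv,\su,\sfp)(t,x)=
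\begin{cases}
(1,u_-,p(t))&\text{if }x<y(t),\\
(v,u,0)(t,x-y(t))&\text{if }x>y(t).
\end{cases}
\end{equation}
For such functions, the two evolution equations of \eqref{eq:NS} hold in the sense of distributions exactly when they hold in the free zone and $\sfp-\mu\su_x/\sv$ has no jump. With $D:=\p_t-y'(t)\p_x$, this means that
\begin{equation}\label{eq:shift}
Dv=u_x,\qquad Du=\mu\Big(\frac{u_x}{v}\Big)_x\quad\text{for }x>0,\qquad (v,u)(t,0)=(1,u_-),
\end{equation}
and that $p(t)=-\mu u_x(t,0)$.

\begin{df}\label{df:strong}
A \emph{strong solution} on $[0,T]$ is a solution $(y,v,u)$ of \eqref{eq:shift}, with initial value $(0,v^0,u^0)$, such that $v>1$ for $x>0$, $p:=-\mu u_x(\cdot,0)\ge0$, and
\begin{equation}\label{eq:reg}
\begin{gathered}
y\in H^2(0,T),\qquad v-\bv,\ u-\bu\in L^\infty(0,T;H^3),\\
v_t,\ u_t\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{gathered}
\end{equation}
A strong solution on $[0,T^*[$ is a strong solution on $[0,T]$ for every $T<T^*$.
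\end{df}

\begin{thm}[Local well-posedness]\label{thm:loc}
Assume (A1)--(A3). There exist $T^*\in\,]0,+\infty]$ and a strong solution $(y,v,u)$ on $[0,T^*[$ of which every strong solution with the same data is a restriction. It satisfies $y'(0)=s_0$, and $p\in H^1(0,T)$ for all $T<T^*$.
\end{thm}

\begin{thm}[Global existence and stability]\label{thm:glob}
There exist $\ep_0,C>0$, depending only on $\mu,v_+,u_\pm$, with the following property. Assume (A1)--(A3) and
\[
\ep:=\|v^0-\bv\|_{H^3}+\|u^0-\bu\|_{H^3}+\sum_{k=0}^2\big\|(1+\sqrt x)\,\p_x^k\om^0\big\|_{L^2}\le\ep_0 .
\]
Then $T^*=+\infty$,
\begin{equation}\label{eq:glob}
\|v-\bv\|_{L^\infty(\R_+;H^3)}+\|u-\bu\|_{L^\infty(\R_+;H^3)}+\|y'-s\|_{H^1(\R_+)}\le C\ep,
\end{equation}
and, as $t\to+\infty$,
\begin{equation}\label{eq:conv}
|y'(t)-s|+|p(t)-p_-|+\sup_{x\ge0}\big|(v,u)(t,x)-(\bv,\bu)(x)\big|\longrightarrow0 .
\end{equation}
\end{thm}

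Let us derive the system on which the proof is based. Equations \eqref{eq:shift} give $Dw=0$ for the effective velocity $w:=u-\mu\,\p_x\ln v$. If the interface advances, it follows that $w(t,x)=w^0(x+y(t))$. In terms of the density $\rho:=1/v$, this reads
\begin{equation}\label{eq:w}
\mu\rho v_x=u-u_+-\om,\qquad\text{where}\quad \om(t,x):=\om^0(x+y(t)).
\end{equation}
Our main unknown is
\begin{equation}\label{eq:defq}
q:=u+sv-(u_-+s)=(u-\bu)+s(v-\bv).
\end{equation}
It vanishes at $x=0$, and we write $q^0$ for its initial value. From \eqref{eq:w} and \eqref{eq:defq} alone, we get the identity
\begin{equation}\label{eq:key}
\mu\rho q_x+s\om=\mu\rho u_x+s(u-u_+).
\end{equation}
By \eqref{eq:shift}, the $x$-derivative of the right-hand side is $Du+sDv=Dq$. This is a heat equation for $q$. Next, since $u-u_+=q+s(v_+-v)$, relation \eqref{eq:w} multiplied by $\rho$ is a linear differential equation for $\rho$. Finally, \eqref{eq:w} at $x=0$ gives
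\[
v_x(t,0)=\frac1{\kappa(y(t))},\qquad\text{where}\quad\kappa(\xi):=\frac{\mu}{u_--w^0(\xi)},
\]
while the mass equation at $x=0$ gives $(s-y')v_x=q_x$. We arrive at the \emph{reduced system}
\begin{subequations}\label{eq:red}
\begin{align}
&q_t-y'q_x-\mu(\rho q_x)_x=s\om_x, && q(t,0)=0,\quad q(0,\cdot)=q^0,\label{eq:q}\\
&\mu\rho_x+(sv_++q-\om)\rho=s, && \rho(t,0)=1,\label{eq:rho}\\
&y'=s-\kappa(y)\,q_x(t,0), && y(0)=0.\label{eq:y}
\end{align}
\end{subequations}
The energy estimate for \eqref{eq:q} requires only pointwise bounds on $y'$, $\rho$, $1/\rho$ and $\rho_x$, and its constant does not depend on time. We shall apply it to $q$ and to $q_t$.

\begin{rmk}[Comparison with the statements of \cite{DP}]
We refer to the arXiv version of \cite{DP}, in which $(y,v,u)$ is denoted by $(\tilde x,v_s,u_s)$. Its hypotheses (H1)--(H5) consist of (A1)--(A3) together with integrability and decay conditions. Hence Theorem~\ref{thm:loc} contains \cite[Theorem~2.2]{DP}, the regularity of a maximal solution being understood, as usual, on compact time intervals.

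In \cite[Theorem~2.3]{DP}, the conclusions are \eqref{eq:conv} and \eqref{eq:glob} with right-hand side $C\delta$. One of the assumptions is $\mathcal E_0\le c_0\delta^2$. The energy $\mathcal E_0$ directly controls the square of every term of $\ep$ except $\|\sqrt x\,\om^0\|_{L^2}$. It also contains $\|(1+\sqrt x)W\|_{L^2}^2$, where $W:=-\int_x^\infty\om^0$. Now
\[
\int_0^Lx\,(\om^0)^2\,dx=L\,(W\om^0)(L)-\int_0^LW(\om^0+x\om^0_x)\,dx .
\]
Since $W^2$ is integrable, $W\om^0=(W^2)'/2$ is nonpositive along a sequence $L\to\infty$. The Cauchy--Schwarz inequality then gives $\ep^2\le C\mathcal E_0$, so that Theorem~\ref{thm:glob} contains \cite[Theorem~2.3]{DP}. We do not need the assumptions made there on the primitive of $v^0-\bv$ and on $\p_x^3w^0$, nor the smallness condition of order $\delta^{3/2}$.
\end{rmk}

\begin{rmk}[About the unknown $q$]\label{rmk:g1}
By \eqref{eq:w}, we have $q-\om=s(v-\bv)+\mu\,\p_x\ln(v/\bv)$. The linearization of this expression at $\bv$ is $-g_1$, where $g_1$ is the unknown of \cite[Section~6]{DP}. Keeping the logarithm removes the quadratic remainders from the equation. Adding $\om$ makes the boundary condition homogeneous and gains one derivative on the data.
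\end{rmk}

Section~\ref{sec:recover} shows how to go back from \eqref{eq:red} to \eqref{eq:shift}. Theorems~\ref{thm:loc} and~\ref{thm:glob} are proved in Sections~\ref{sec:local} and~\ref{sec:global}. The linear estimate is in Appendix~\ref{app}.

\subsubsection*{Notation.}
Constants may always depend on the parameters $\mu,v_+,u_\pm$. We abbreviate $L^r(0,T;H^k)$ to $L^rH^k$, and we set
\begin{gather*}
Y_T:=L^\infty H^1_0\cap L^2H^2,\qquad \|z\|_T:=\|z\|_{L^\infty H^1}+\|z_x\|_{L^2H^1},\\
X_T:=\{q\in Y_T:\ q_t\in Y_T\}\subset C([0,T];H^2).
\end{gather*}
We often use that $H^1$ is an algebra and that $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f_x\|_{L^2}$. Applied to $f=z_x$, the last inequality gives
\begin{equation}\label{eq:trace}
\|z_x(\cdot,0)\|_{L^2(0,T)}\le\min(1,T^{1/4})\,\|z\|_T .
\end{equation}
A \emph{solution of \eqref{eq:red} on $[0,T]$} is a pair $(q,y)\in X_T\times H^2(0,T)$ with $y'>0$ and $w^0(y)<u_-$ on $[0,T]$, which satisfies \eqref{eq:q} and \eqref{eq:y}, where $\om=\om^0(\cdot+y)$ and $\rho$ is defined by \eqref{eq:rho}.

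\section{Recovering \texorpdfstring{$v$ and $u$ from $q$}{v and u from q}}\label{sec:recover}

\subsection{Estimates on the density}

For $f\in H^2$, let $\cR(f)$ be the solution $\rho$ of
\[
\mu\rho_x+(sv_++f)\rho=s\quad\text{on }\R_+,\qquad\rho(0)=1 .
\]
Equation \eqref{eq:rho} says that $\rho=\cR(q-\om)$. The computation that led to it shows that $\cR(0)=1/\bv$ and $\cR(q^0-\om^0)=1/v^0=:\rho^0$.

\begin{lem}\label{lem:rho}
Let $\|f_i\|_{H^2}\le M$ and $\rho_i=\cR(f_i)$ for $i=1,2$. There is $C=C(M)$ such that $\rho_i\ge C^{-1}$, $\|\rho_i\|_{W^{2,\infty}}\le C$, and
\begin{equation}\label{eq:lip}
\|\rho_1-\rho_2\|_{L^\infty}\le C\|f_1-f_2\|_{L^\infty},\qquad
\|\rho_1-\rho_2\|_{H^{k+1}}\le C\|f_1-f_2\|_{H^k}\quad(k=0,1,2).
\end{equation}
The bounds \eqref{eq:lip} also hold for $1/\rho_1-1/\rho_2$.
\end{lem}

\begin{proof}
We have
\[
\rho_i(x)=K_i(x,0)+\frac s\mu\int_0^xK_i(x,\xi)\,d\xi,\qquad K_i(x,\xi):=\exp\Big(-\frac1\mu\int_\xi^x(sv_++f_i)\Big).
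\]
For $\xi\le x$, we have $|\int_\xi^xf_i|\le M\sqrt{x-\xi}\le\frac{sv_+}2(x-\xi)+\frac{M^2}{2sv_+}$. Hence, with $\lambda:=sv_+/(2\mu)$,
\[
C^{-1}e^{-3\lambda(x-\xi)}\le K_i(x,\xi)\le Ce^{-\lambda(x-\xi)} .
\]
This gives $C^{-1}\le\rho_i\le C$. Since $f_i$ is bounded in $W^{1,\infty}$, the equation then bounds $\rho_i$ in $W^{2,\infty}$.

The difference $d:=\rho_1-\rho_2$ solves
\[
\mu d_x+(sv_++f_1)d=-(f_1-f_2)\rho_2,\qquad d(0)=0 .
\]
Thus $|d(x)|\le C\int_0^xe^{-\lambda(x-\xi)}|f_1-f_2|(\xi)\,d\xi$, and $\|d\|_{L^r}\le C\|f_1-f_2\|_{L^r}$ for $r=2,\infty$. The equation also gives $\|d_x\|_{H^k}\le C\|d\|_{H^k}+C\|f_1-f_2\|_{H^k}$ for $k\le2$, and \eqref{eq:lip} follows by induction on $k$.

Comparing $\rho_i$ with $\cR(0)$, we see that $\rho_i-1/v_+$ is bounded in $H^3$. So is $1/\rho_i-v_+$, because $\rho_i\ge C^{-1}$. The last claim follows from $1/\rho_1-1/\rho_2=-d/(\rho_1\rho_2)$.
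\end{proof}

Suppose now that $q\in X_T$, that $y\ge0$ is Lipschitz, and that $\|q-\om\|_{L^\infty H^2}\le M$. Let $\rho=\cR(q-\om)$ and $v=1/\rho$. Applying the lemma to difference quotients in time, we obtain
\begin{equation}\label{eq:rhot}
\|\rho_t\|_{L^\infty H^2}+\|v_t\|_{L^\infty H^2}\le C(M)\,\|q_t-y'\om_x\|_{L^\infty H^1}.
\end{equation}

\subsection{Return to the original system}

\begin{lem}\label{lem:back}
Let $(q,y)$ be a solution of \eqref{eq:red} on $[0,T]$. Set $v:=1/\rho$ and $u:=q-sv+u_-+s$. Then $(y,v,u)$ has initial value $(0,v^0,u^0)$ and satisfies \eqref{eq:shift}, \eqref{eq:reg} and \eqref{eq:w}. Moreover,
\begin{equation}\label{eq:p}
v_x(t,0)=1/\kappa(y),\qquad p=y'\,(u_--w^0(y))>0,
\end{equation}
and
\begin{equation}\label{eq:H3}
\|(q,\,v-\bv,\,u-\bu)\|_{L^\infty H^3}\le C\big(\|q\|_T+\|q_t\|_T+\|\om^0\|_{H^2}\big),
\end{equation}
where $C$ depends only on upper bounds for $\|y'\|_{L^\infty}$ and $\|q-\om\|_{L^\infty H^2}$.
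\end{lem}

\begin{proof}
The initial value is correct because $\cR(q^0-\om^0)=1/v^0$. We write \eqref{eq:q} as
\[
\mu q_{xx}=v\,\big(q_t-(y'+\mu\rho_x)q_x-s\om_x\big).
\]
By Lemma~\ref{lem:rho}, $v$ and $\rho_x$ are bounded in $W^{1,\infty}$. Taking the $L^2$ norm and then the $H^1$ norm of this identity, we get \eqref{eq:H3} for $q$. The rest of \eqref{eq:H3} follows from $\|v-\bv\|_{H^3}\le C\|q-\om\|_{H^2}$ and \eqref{eq:defq}. Together with \eqref{eq:rhot} and $u_t=q_t-sv_t$, this proves \eqref{eq:reg}.

Equation \eqref{eq:rho} is equivalent to \eqref{eq:w}, so \eqref{eq:key} holds as well. At $x=0$ we have $(v,u)=(1,u_-)$ and $v_x=1/\kappa(y)$. It remains to show that the two defects
\[
m:=Dv-u_x,\qquad n:=Du-\mu(\rho u_x)_x
\]
vanish. The operator $D$ commutes with $\p_x$, and $D\om=0$. Applying it to \eqref{eq:w} gives $Du=\mu(\rho Dv)_x$, that is, $n=\mu(\rho m)_x$. By \eqref{eq:key}, equation \eqref{eq:q} says that $n+sm=0$. Therefore, for almost every $t$,
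\[
\mu(\rho m)_x+sm=0\quad\text{on }\R_+,\qquad m(t,0)=\frac{s-y'}{\kappa(y)}-q_x(t,0)=0,
\]
where the last equality is \eqref{eq:y}. This linear differential equation forces $m=0$, and then $n=0$. Finally, $m(t,0)=0$ also reads $p=\mu y'v_x(t,0)$, which completes \eqref{eq:p}.
\end{proof}

Thus $(y,v,u)$ is a strong solution as soon as $v>1$ for $x>0$. This is an open condition.

\begin{lem}\label{lem:pos}
Let $v^*=v^0$ or $v^*=\bv$. There is $c>0$, depending on $v^*$, such that every function $v$ with $v(0)=1$ and $\|v-v^*\|_{H^2}<c$ satisfies $v>1$ for $x>0$.
\end{lem}

\begin{proof}
We have $v^*_x(0^+)>0$, $v^*>1$ for $x>0$, and $v^*\to v_+>1$ at infinity. Hence $v^*-1\ge c\min(x,1)$ for some $c>0$. On the other hand, $|v-v^*|\le\|v-v^*\|_{H^2}\min(x,1)$.
\end{proof}

\section{Local solutions: construction and uniqueness}\label{sec:local}

The existence part of Theorem~\ref{thm:loc} will follow from the next statement.

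\begin{prop}\label{prop:loc}
Assume (A1)--(A3), and let $M\ge1$ be such that
\[
\|v^0-\bv\|_{H^3}+\|u^0-\bu\|_{H^3}\le M,\qquad v^0_x(0^+)\ge1/M,\qquad s_0\ge1/M .
\]
Then \eqref{eq:red} has a solution on an interval $[0,T_M]$, where $T_M>0$ depends only on $M$ and on the parameters.
\end{prop}

The proof occupies the next two subsections. In it, $C$ depends only on $M$ and on the parameters, and $T\le1$ is small in terms of the same quantities.

The initial value of $q_t$ prescribed by \eqref{eq:q} is
\begin{equation}\label{eq:q1}
q^1:=\big(s_0q^0+\mu\rho^0q^0_x+s\om^0\big)_x=\big[s_0u^0_x+\mu(\rho^0u^0_x)_x\big]+s\big[s_0v^0_x+u^0_x\big],
\end{equation}
where we used \eqref{eq:key} at $t=0$. Both brackets vanish at $x=0$, by (A3) and by the definition of $s_0$. Hence $q^1\in H^1_0$. Let $C_0$ be the constant of Lemma~\ref{lem:lin} for $a=\rho^0$ and $b=0$. We set $R:=C_0(\|q^1\|_{H^1}+1)\le C$ and
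\[
\cB:=\big\{q\in X_T:\ q(0)=q^0,\ \|q_t\|_T\le R\big\}.
\]
This set contains the time-independent function $q^0$. It is complete for the distance $\|q_1-q_2\|_T$, since the bound on $q_t$ passes to the limit by weak-$*$ compactness.

\subsection{The map \texorpdfstring{$\cT$}{T} and the invariance of \texorpdfstring{$\cB$}{B}}

Let $q\in\cB$. Then $\|q(t)-q^0\|_{H^2}\le RT^{1/2}$ on $[0,T]$.

\medskip
$\rhd$ \emph{The interface.} We have $\kappa(0)=1/v^0_x(0^+)\le M$ and $\|\om^0\|_{C^1}\le C$. Hence $\kappa$ is of class $C^1$, with $0<\kappa\le C$ and $|\kappa'|\le C$, on an interval $[0,\ell]$ where $\ell=\ell(M)>0$. On $[0,T]\times[0,\ell]$, the function $s-\kappa(\xi)q_x(t,0)$ is continuous, and Lipschitz in $\xi$. It differs from its value $s_0$ at the origin by at most $C(\ell+T^{1/2})$. We reduce $\ell$, and then $T$, so that it takes values in $[s_0/2,2s_0]$ and $2s_0T<\ell$. Then \eqref{eq:y} has a unique solution $y:[0,T]\to[0,\ell]$, and $s_0/2\le y'\le2s_0\le C$. Moreover,
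\begin{equation}\label{eq:y2}
y''=-\kappa(y)\,q_{tx}(t,0)-\kappa'(y)\,y'\,q_x(t,0),
\end{equation}
so that $\|y''\|_{L^2(0,T)}\le CT^{1/4}$ by \eqref{eq:trace}.

\medskip
$\rhd$ \emph{The density.} Let $\om:=\om^0(\cdot+y)$ and $\rho:=\cR(q-\om)$. Then $\rho_{|t=0}=\rho^0$, and \eqref{eq:rhot} gives
\[
\|\rho_t\|_{L^\infty H^2}\le C,\qquad\|\rho-\rho^0\|_{L^\infty H^2}\le CT .
\]

$\rhd$ \emph{The heat equation.} We define $\cT q$ as the solution $z\in Y_T$ of
\[
z_t-\mu(\rho^0z_x)_x=G_x,\qquad z(0)=q^0,\qquad\text{where}\quad G:=y'q+\mu(\rho-\rho^0)q_x+s\om .
\]
We have
\[
G_t=y''q+\big[y'q_t+\mu\rho_tq_x+sy'\om_x\big]+\mu(\rho-\rho^0)q_{tx}.
\]
The bracket is bounded in $L^\infty H^1$, so
\[
\|G_t\|_{L^2H^1}\le C\big(T^{1/4}+T^{1/2}+T\big)\le1
\]
for small $T$. Since $(\mu\rho^0q^0_x+G_{|t=0})_x=q^1\in H^1_0$, Lemma~\ref{lem:lin}(ii) shows that $z$ is well defined, belongs to $X_T$, and satisfies $\|z_t\|_T\le C_0(\|q^1\|_{H^1}+1)=R$. Thus $\cT$ maps $\cB$ into itself.

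\subsection{Contraction estimate}

Let $q_1,q_2\in\cB$. We denote differences by a hat: $\hat q=q_1-q_2$, $\hat y=y_1-y_2$, and so on. By \eqref{eq:y}, we have $|\hat y'|\le C|\hat y|+C|\hat q_x(t,0)|$. Gronwall's lemma and \eqref{eq:trace} give
\[
\|\hat y\|_{L^\infty(0,T)}+\|\hat y'\|_{L^2(0,T)}\le CT^{1/4}\|\hat q\|_T .
\]
Next, $\|\hat\om(t)\|_{H^1}\le\|\om^0\|_{H^2}|\hat y(t)|$. With Lemma~\ref{lem:rho}, this yields
\[
\|\hat\om\|_{L^\infty H^1}+\|\hat\rho\|_{L^\infty H^1}\le C\|\hat q\|_T .
\]
We split $\hat G$ in the same way as $G_t$:
\[
\hat G=\hat y'q_1+\big[y_2'\hat q+\mu\hat\rho\,\p_xq_1+s\hat\om\big]+\mu(\rho_2-\rho^0)\hat q_x .
\]
The bracket is bounded by $C\|\hat q\|_T$ in $L^\infty H^1$. By Lemma~\ref{lem:lin}(i),
\[
\|\cT q_1-\cT q_2\|_T\le C_0\|\hat G\|_{L^2H^1}\le C\big(T^{1/4}+T^{1/2}+T\big)\|\hat q\|_T .
\]
For small $T$, the map $\cT$ therefore has a fixed point $q\in\cB$. The pair $(q,y)$ solves \eqref{eq:red}, and Proposition~\ref{prop:loc} is proved.\qed

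\subsection{Uniqueness}

\begin{lem}\label{lem:uniq}
Two strong solutions on $[0,T]$ with the same initial data coincide.
\end{lem}

\begin{proof}
$\rhd$ \emph{The interface of a strong solution does not recede.} By \eqref{eq:reg} and interpolation, $v$, $u$ and their first two $x$-derivatives are continuous on $[0,T]\times[0,\infty[$. By \eqref{eq:shift}, $v_t$ is continuous too, and $w=u-\mu v_x/v$ is a $C^1$ solution of $Dw=0$.

Suppose that $y'<0$ on an interval $[t_0,t_1]$. The mass equation at $x=0$ gives $p=\mu y'v_x(t,0)$, where $p\ge0$ and $v_x(t,0)\ge0$. Hence $v_x(t,0)=0$ and $w(t,0)=u_-$ on $[t_0,t_1]$. Following the characteristics $x+y(t)=\text{const}$, we find that $w=u_-$ in the region $t_0\le t\le t_1$, $0\le x\le y(t_0)-y(t)$. There, $\phi:=v-1$ solves
\[
\phi_t=\alpha\phi_{xx}+\beta\phi_x,\qquad\alpha:=\mu/v,\quad\beta:=y'-\mu v_x/v^2 .
\]
We use Hopf's lemma \cite[Chapter~3]{PW} in the following form. Let $\phi$ be a classical solution of such an equation on a rectangle $[t_2,t_3]\times[0,\ell]$, with $\alpha>0$ and $\beta$ continuous. If $\phi=0$ for $x=0$ and $\phi>0$ for $x>0$, then $\phi_x(t,0)>0$ for $t_2<t<t_3$. Our region contains such a rectangle, which contradicts $v_x(t,0)=0$. Thus $y'\ge0$.

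\medskip
$\rhd$ \emph{Monotonicity.} We write the two solutions in the fixed frame, as in \eqref{eq:form}, and we set $P_i:=\int_0^t\sfp_i\,d\tau\ge0$. Since $y_i$ is nondecreasing, $P_i$ vanishes for $x>y_i(t)$. Hence $P_i(\sv_i-1)=0$. As $\p_x\su_i/\sv_i=\p_t\ln\sv_i$, the momentum equation integrates in time to
\[
\su_i-u^0=\p_x\big(\mu\ln(\sv_i/v^0)-P_i\big).
\]
Therefore $Z:=\int_0^t(\su_1-\su_2)\,d\tau$ satisfies
\[
Z_x=\sv_1-\sv_2,\qquad Z_t=\Phi_x,\qquad\text{where}\quad\Phi:=\mu\ln(\sv_1/\sv_2)-P_1+P_2 .
\]
On $\R_+$ we have $\Phi\in L^\infty H^1$, and $Z,Z_t\in L^\infty H^1_0$ because $y_i\ge0$. An integration by parts gives
\[
\frac12\frac d{dt}\int_0^\infty Z^2
=-\int_0^\infty\Big[\mu(\sv_1-\sv_2)\ln\frac{\sv_1}{\sv_2}+P_1(\sv_2-1)+P_2(\sv_1-1)\Big]\le0 .
\]
So $Z=0$, and $(\sv_1,\su_1)=(\sv_2,\su_2)$. The interfaces agree, since $y_i(t)=\inf\{x:\sv_i(t,x)>1\}$.
\end{proof}

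\subsection{Conclusion}

Proposition~\ref{prop:loc} and Lemma~\ref{lem:back} provide a solution of \eqref{eq:shift} with the regularity \eqref{eq:reg}, such that $p>0$ and $y'(0)=s_0$. By \eqref{eq:rhot}, $\|v(t)-v^0\|_{H^2}\le Ct$. Lemma~\ref{lem:pos} then shows that it is a strong solution on a possibly shorter interval.

Let $T^*$ be the supremum of the times $T$ for which a strong solution exists on $[0,T]$. By Lemma~\ref{lem:uniq}, all these solutions agree wherever they are both defined, and they form one maximal solution on $[0,T^*[$. (Should a strong solution exist on $[0,T^*]$, it is the extension of this one by continuity, and we identify the two.) Finally, $p'=-\mu u_{tx}(\cdot,0)\in L^2(0,T)$ for $T<T^*$, because $u_t\in L^2H^2$. Theorem~\ref{thm:loc} is proved.\qed

\section{Small data: global existence and stability}\label{sec:global}

In this section, all constants depend only on the parameters. In particular, they do not depend on $T$.

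We fix $\eta\in\,]0,1[$ so small that, for any solution of \eqref{eq:red}, the conditions $\|\om^0\|_{H^2}\le\eta$ and $\|q(t)\|_{H^2}\le\eta$ imply
\begin{equation}\label{eq:eta}
0<\kappa\le C\ \text{ and }\ |\kappa'|\le C\ \text{ on }[0,\infty[,\qquad \frac s2\le y'(t)\le2s,\qquad v(t,x)>1\ \text{ for }x>0 .
\end{equation}
The first property comes from $\kappa=\mu/(u_--u_+-\om^0)$, and the second from \eqref{eq:y}. The third comes from Lemma~\ref{lem:pos}, since $\|v(t)-\bv\|_{H^2}\le C\eta$ by Lemma~\ref{lem:rho}.

\subsection{Uniform in time estimates}

\begin{prop}\label{prop:apriori}
There exist $\ep_1\in\,]0,\eta]$ and $C_1>0$ such that the following holds. If $\ep\le\ep_1$, every solution of \eqref{eq:red} on $[0,T]$ with $\|q\|_{L^\infty H^2}\le\eta$ satisfies
\begin{equation}\label{eq:apriori}
\|q\|_T+\|q_t\|_T+\|y'-s\|_{H^1(0,T)}+\|(q,\,v-\bv,\,u-\bu)\|_{L^\infty H^3}\le C_1\ep .
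\end{equation}
\end{prop}

\begin{proof}
Since $\|\om^0\|_{H^2}\le\ep\le\eta$, the bounds \eqref{eq:eta} hold and $\|q-\om\|_{L^\infty H^2}\le2$. By Lemma~\ref{lem:rho}, we may apply Lemma~\ref{lem:lin}(i) with $a=\rho$ and $b=y'$, and its constant depends only on the parameters. By \eqref{eq:defq} and the first expression in \eqref{eq:q1}, we have $\|q^0\|_{H^3}+\|q^1\|_{H^1}\le C\ep$. Furthermore, $y(t)\ge st/2$, so Fubini's theorem gives
\[
\|\om\|_{L^2H^2}^2\le\sum_{k=0}^2\int_0^\infty\!\!\int_{st/2}^\infty|\p_x^k\om^0|^2\,dx\,dt
=\frac2s\sum_{k=0}^2\int_0^\infty x\,|\p_x^k\om^0|^2\,dx\le C\ep^2 .
\]

$\rhd$ \emph{Estimate on $q$.} Lemma~\ref{lem:lin}(i), applied to \eqref{eq:q} with $G=s\om$, yields
\[
\|q\|_T\le C\ep .
\]

$\rhd$ \emph{Estimate on $q_t$.} From \eqref{eq:y}, \eqref{eq:y2}, \eqref{eq:trace} and \eqref{eq:rhot}, we get
\begin{equation}\label{eq:coef}
\|y'-s\|_{H^1(0,T)}+\|\rho_t\|_{L^\infty H^1}\le C\big(\ep+\|q_t\|_T\big).
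\end{equation}
The functions $y'q$, $\rho q_x$ and $\om$ belong to $H^1(0,T;H^1)$, so we can differentiate \eqref{eq:q} in time. We find that $z:=q_t\in Y_T$ solves
\[
z_t-y'z_x-\mu(\rho z_x)_x=\big(y''q+\mu\rho_tq_x+sy'\om_x\big)_x,\qquad z(0)=q^1 .
\]
A second application of Lemma~\ref{lem:lin}(i) gives
\begin{align*}
\|q_t\|_T&\le C\Big(\|q^1\|_{H^1}+\|y''\|_{L^2(0,T)}\|q\|_{L^\infty H^1}+\|\rho_t\|_{L^\infty H^1}\|q_x\|_{L^2H^1}+\|\om\|_{L^2H^2}\Big)\\
&\le C\ep+C\ep\,\|q_t\|_T .
\end{align*}
If $\ep_1$ is small, the last term is absorbed, and $\|q_t\|_T\le C\ep$. The other terms of \eqref{eq:apriori} are then controlled by \eqref{eq:coef} and \eqref{eq:H3}.
\end{proof}

\subsection{Continuation}

Choose $\ep_0\le\ep_1$ such that $\max(1+s,C_1)\,\ep_0\le\eta/2$, and assume $\ep\le\ep_0$. Let $(q,y)$ be a solution of \eqref{eq:red} on some interval $[0,T]$. The function $t\mapsto\|q(t)\|_{H^2}$ is continuous and starts at or below $\eta/2$. By Proposition~\ref{prop:apriori}, it cannot reach $\eta$. Hence \eqref{eq:eta} and \eqref{eq:apriori} hold on $[0,T]$, and the triple $(y,v,u)$ of Lemma~\ref{lem:back} is a strong solution.

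For almost every $t_0\in\,]0,T[$, the state $(v,u)(t_0)$ satisfies (A1)--(A3), with $y'(t_0)$ in place of $s_0$. Indeed, (A2) follows from \eqref{eq:p} and \eqref{eq:eta}, and (A3) is the trace of \eqref{eq:shift} at $x=0$. By \eqref{eq:p}, \eqref{eq:eta} and \eqref{eq:apriori}, Proposition~\ref{prop:loc} applies to this state with a constant $M$ that depends only on the parameters.

Take such a $t_0>T-T_M/2$, and let $(\tilde q,\tilde y)$ be the solution on $[0,T_M]$ issued from $(v,u)(t_0)$. By \eqref{eq:w}, its initial effective velocity is $w^0(\cdot+y(t_0))$. For $t\ge t_0$, we replace $(q,y)$ by
\[
\big(\tilde q(t-t_0),\ y(t_0)+\tilde y(t-t_0)\big).
\]
Since $q$, $y$ and $y'$ are continuous at $t_0$, this gives a solution of \eqref{eq:red} on $[0,T+T_M/2]$.

Starting from Proposition~\ref{prop:loc} and iterating, we obtain strong solutions satisfying \eqref{eq:apriori} on arbitrarily long intervals. By Lemma~\ref{lem:uniq}, they are restrictions of the maximal solution. Thus $T^*=+\infty$ and \eqref{eq:apriori} holds with $T=+\infty$, which proves \eqref{eq:glob}.

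\subsection{Convergence to the travelling wave}

By \eqref{eq:apriori}, we have $y'-s\in H^1(\R_+)$ and $q_x\in H^1(\R_+;L^2)$. Hence $y'(t)\to s$ and $\|q_x(t)\|_{L^2}\to0$ as $t\to+\infty$. Since $q$ is bounded in $L^2$ and $y(t)\to+\infty$,
\[
\|q(t)\|_{L^\infty}^2\le2\|q(t)\|_{L^2}\|q_x(t)\|_{L^2}\longrightarrow0,\qquad
\|\om(t)\|_{L^\infty}=\sup_{\xi\ge y(t)}|\om^0(\xi)|\longrightarrow0 .
\]
Lemma~\ref{lem:rho} gives $\|v(t)-\bv\|_{L^\infty}\le C\|q(t)-\om(t)\|_{L^\infty}\to0$. Then $u-\bu=q-s(v-\bv)$ also tends to $0$ uniformly. Finally, \eqref{eq:p} shows that $p(t)\to s(u_--u_+)=p_-$. This is \eqref{eq:conv}, and Theorem~\ref{thm:glob} is proved.\qed

\appendix

\section{A linear parabolic equation on the half-line}\label{app}

We consider the equation
\begin{equation}\label{eq:lin}
z_t-b(t)z_x-\mu\big(a(t,x)z_x\big)_x=G_x\quad\text{in }]0,T[\times\R_+,\qquad z(t,0)=0,
\end{equation}
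where $G\in L^2H^1$ and, for some $M\ge1$,
\[
M^{-1}\le a\le M,\qquad|a_x|\le M,\qquad|b|\le M .
\]
We use the following classical consequence of the spectral theorem (see also \cite[Th\'eor\`eme~3.6 and Lemme~3.3]{Br2}). Let $A$ be a nonnegative self-adjoint operator on a Hilbert space $H$, and let $E:=H^1(0,T;H)\cap L^2(0,T;\operatorname{Dom}A)$. Every $z\in E$ is continuous with values in $\operatorname{Dom}A^{1/2}$ and satisfies $\frac d{dt}\|A^{1/2}z\|^2=2(Az,z')$. For $z^0\in\operatorname{Dom}A^{1/2}$ and $F\in L^2(0,T;H)$, there is $z\in E$ with $z'+Az=F$ and $z(0)=z^0$.

When $a$ does not depend on $t$, this applies to $A=-\mu\,\p_x(a\,\p_x)$ on $L^2(\R_+)$, for which $\operatorname{Dom}A=H^2\cap H^1_0$ and $\operatorname{Dom}A^{1/2}=H^1_0$.

\begin{lem}\label{lem:lin}
There is a constant $C$, depending on $M$ and $\mu$ but not on $T$, with the following properties.
\begin{enumerate}[(i)]
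\item Every solution $z\in Y_T$ of \eqref{eq:lin} belongs to $C([0,T];H^1_0)$, and
\[
\|z\|_T\le C\big(\|z(0)\|_{H^1}+\|G\|_{L^2H^1}\big).
\]
\item Assume that $b=0$, that $a$ does not depend on $t$, and that $G\in H^1(0,T;H^1)$. Let $z^0\in H^2\cap H^1_0$ be such that $z^1:=(\mu az^0_x+G_{|t=0})_x\in H^1_0$. Then \eqref{eq:lin} has a unique solution $z\in Y_T$ with $z(0)=z^0$. It belongs to $X_T$, and
\[
\|z_t\|_T\le C\big(\|z^1\|_{H^1}+\|G_t\|_{L^2H^1}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The equation gives $z_t\in L^2L^2$. The statement above, applied to the Dirichlet Laplacian, gives the continuity in time and allows us to multiply \eqref{eq:lin} by $z$ and by $-z_{xx}$. Since $\int zz_x=0$, we get
\begin{align*}
\frac12\frac d{dt}\|z\|_{L^2}^2+\mu\int_0^\infty az_x^2&=-\int_0^\infty Gz_x,\\
\frac12\frac d{dt}\|z_x\|_{L^2}^2+\mu\int_0^\infty az_{xx}^2&=-\int_0^\infty\big(G_x+(b+\mu a_x)z_x\big)z_{xx}.
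\end{align*}
By Young's inequality and integration in time,
\begin{align*}
\|z\|_{L^\infty L^2}+\|z_x\|_{L^2L^2}&\le C\big(\|z(0)\|_{L^2}+\|G\|_{L^2L^2}\big),\\
\|z_x\|_{L^\infty L^2}+\|z_{xx}\|_{L^2L^2}&\le C\big(\|z(0)\|_{H^1}+\|G_x\|_{L^2L^2}+\|z_x\|_{L^2L^2}\big).
\end{align*}
The first inequality controls the last term of the second, and (i) follows.

(ii) Let $\zeta\in E\subset Y_T$ solve $\zeta'+A\zeta=G_{tx}$ with $\zeta(0)=z^1$, and set $z(t):=z^0+\int_0^t\zeta$. Then $z\in X_T$. Integrating the equation for $\zeta$ in time, we find
\[
z_t+Az=G_x+\big(z^1+Az^0-G_{x|t=0}\big)=G_x .
\]
Uniqueness and the bound on $z_t=\zeta$ follow from (i).
\end{proof}

\end{document}
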